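# Transmission and capture of solitons by dispersive shocks in focusing media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage of a soliton through the dispersive shock generated by a step is analyzed for the focusing nonlinear Schrödinger equation. The estimates are uniform in time and in the initial distance between the soliton and the step. It is proved that the solution consists of a single soliton on the shock, whose path obeys one explicit equation. A soliton arriving from the nonzero background always crosses the shock and leaves no wake. A soliton arriving from the zero background crosses only if its eigenvalue lies in one unbounded domain, and is otherwise captured. For eigenvalues under the modulation curve this corrects the existing classification: the structure previously identified as a wake is the incident soliton itself, and the predicted second structure is absent.

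**Introduction.** In a focusing medium, a jump between a zero background (ZBG) and a nonzero background (NZBG) opens into a wedge of modulated oscillations, called a dispersive shock wave (DSW). For the focusing nonlinear Schrödinger (NLS) equation, the wedge was obtained from Whitham theory in [1] and from the inverse scattering transform (IST) in [2]. The same structure governs the nonlinear stage of modulational instability [3], where its front was recently resolved [4].

On a stable background, modulation theory predicts the path of a soliton through a DSW [5–7]. Trial solitons crossing soliton gases have also been analyzed by Riemann–Hilbert methods [8,9].

Less is known when the background is unstable. For symmetric NZBG, Biondini, Li and Mantzavinos computed the limit $t\to\infty$ with fixed initial conditions (ICs) [10,11]. They associated a localized structure with each root of an equation $\operatorname{Im}h=0$, and so found transmitted solitons, trapped solitons and wakes. Biondini and Lottes [12] applied this criterion, together with simulations, to a soliton sent towards a step. They left open its rigorous justification, and also whether left-moving solitons produce a wake.

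A limit with fixed ICs sees only the aftermath of the collision. Here we treat the initial distance $L$ as a second large parameter, which lets us follow the soliton through the DSW. We obtain its trajectory, its profile and its exit shift, with error bounds. We show that left-moving solitons leave no wake. For right-moving solitons we confirm two of the four outcomes proposed in [12] and correct the other two.

**NLS equation, backgrounds, solitons.** We scale the background amplitude to one and consider

$$iq_t+q_{xx}+2(|q|^2-1)q=0. \tag{1}$$

With $Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}$, its Lax pair is

$$\phi_x=(ik\sigma_3+Q)\phi,\qquad \phi_t=[-2ik^2\sigma_3-2kQ+i\sigma_3(Q_x+|q|^2-1)]\phi .$$

We write $f^*(k)=\overline{f(\bar k)}$ and $\phi^\sharp=(-\phi_2^*,\phi_1^*)^T$. The map $\phi\mapsto\phi^\sharp$ preserves solutions. A matrix $N$ is *Schwarz symmetric* if $N^*=\sigma_2N\sigma_2$, and its *potential* is $q[N]=-2i\lim_{k\to\infty}k\,(NN(\infty)^{-1})_{12}$. Cuts are oriented upward, with $+$ on the left.

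Let $\lambda=(k^2+1)^{1/2}\sim k$, cut along $[-i,i]$, and put

$$\omega=\lambda-k,\qquad a_0=(1+\omega^2)^{-1/2},\qquad E=a_0\begin{pmatrix}1&i\omega\\ i\omega&1\end{pmatrix},\qquad \theta=\lambda(x-2kt).$$

Then $Ee^{i\theta\sigma_3}$ solves the Lax pair for $q=1$, and $E_+=-iE_-\sigma_1$ on the cut. The free soliton velocities and the speed of the DSW front are

$$V_{\rm zbg}=4k_{\rm re},\qquad V_{\rm nzbg}=2k_{\rm re}+2\lambda_{\rm re}^2/k_{\rm re},\qquad V_e=4\sqrt2 .$$

We will use the following fact several times. For $A,A'>0$, the function $X(y)=\operatorname{Re}\sqrt{(A\pm iy)^2+A'^2}$ satisfies

$$y^2=X^2(A^2+A'^2-X^2)/(X^2-A^2). \tag{2}$$

Hence $X$ decreases from $(A^2+A'^2)^{1/2}$ to $A$ as $y$ goes from $0$ to $\infty$. In particular, for fixed $k_{\rm re}>0$, $V_{\rm nzbg}$ decreases from $4k_{\rm re}+2/k_{\rm re}$ to $4k_{\rm re}$ as $k_{\rm im}$ grows.

Solitons are added to a background by the standard dressing construction. Let $Y$ be Schwarz symmetric, with $\det Y=1$, and analytic at a point $\kappa$ with $\kappa_{\rm im}>0$. For left-moving solitons (case 1) put $(y,z)=(Ye_2,-Ye_1)$. For right-moving solitons (case 2) put $(y,z)=(Ye_1,Ye_2)$.

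**Lemma 1.** *For each $C\in\mathbb C$ there is a unique Schwarz symmetric rational matrix $\mathcal D$, with $\mathcal D(\infty)=I$ and at most simple poles at $\kappa,\bar\kappa$, such that $\mathcal Dy$ is regular at $\kappa$ and $\operatorname{Res}_\kappa\mathcal Dz=C\,(\mathcal Dy)(\kappa)$. It has determinant one, and $q[\mathcal DY]=q[Y]+\mathcal S$, where*

$$\mathcal S(Y,\kappa,C)=-2i\,\frac{\bar s\,y_1^2+s\,\bar y_2^2-2ig\,y_1\bar y_2}{|s|^2+g^2},\qquad s=\frac1C-\det(y,y'),\qquad g=\frac{|y|^2}{2\kappa_{\rm im}}. \tag{3}$$

*Here $y$ and $y'=\partial_ky$ are evaluated at $\kappa$. Both $\mathcal D$ and $\mathcal S$ are smooth functions of $C$ on the whole Riemann sphere.*

*Proof.* Regularity of $\mathcal Dy$ forces the residue of $\mathcal D$ at $\kappa$ to have the form $\zeta\mapsto n\det(y,\zeta)$. By symmetry, the residue at $\bar\kappa$ is $\zeta\mapsto n^\sharp\det(y^\sharp,\zeta)$. The remaining condition reads $sn-ign^\sharp=y$. Together with its image under $\sharp$, it gives

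$$n=(\bar s\,y+ig\,y^\sharp)/(|s|^2+g^2).$$

This is smooth in $s$, including at $s=\infty$, because $g>0$. The function $\det(\mathcal Dy,\mathcal Dz)$ has no poles, so $\det\mathcal D=1$. Equation (3) is $-2i$ times the $(1,2)$ entry of the sum of the two residues. ∎

**Soliton and step: Set-up.** Fix $k_o=\xi+i\eta$ with $\eta>0$. Let $H$ be the Heaviside function and let $c\in\mathbb C$ be small, with $\varepsilon=|c|=e^{-2\ell}$. The two scenarios of [12] are the following.

1. A left-moving soliton on NZBG, with $\xi<0$ and $\ell=L\operatorname{Im}\lambda(k_o)$:
$$q(x,0)=H(x)\,[1+\mathcal S(E,k_o,ce^{-2i\lambda(k_o)x})].$$

2. A right-moving soliton on ZBG, with $\xi>0$ and $\ell=L\eta$:
$$q(x,0)=H(x)+H(-x)\,\mathcal S(I,k_o,ce^{2ik_ox}).$$

The soliton is centered at $L+O(1)$ in case 1 and at $-L+O(1)$ in case 2. In case 2 we have removed its $O(\varepsilon)$ tail from $x>0$. Theorem 3 deals with that tail.

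*Scattering data.* At $t=0$ let $u=\mathcal De_2e^{-ikx}$ for $x\le0$ and $(v,v^\sharp)=\mathcal DEe^{i\lambda x\sigma_3}$ for $x\ge0$. Here $\mathcal D$ is the dressing matrix on the side containing the soliton, and $\mathcal D=I$ on the other side. Up to scalar factors, these are the Jost solutions. With $a=\det(v,u)$, $b=\det(u,v^\sharp)$ and $r=b/a$, we have

$$u=bv+av^\sharp,\qquad v=b^*u-au^\sharp,\qquad (v,v^\sharp)_+=-i(v,v^\sharp)_-\sigma_1\ \text{ on }[-i,i]. \tag{4}$$

The IST [2,13] continues $u$ and $v$ to $t>0$, with $a$ and $b$ independent of time. The matrix $M=(v,u/a)e^{-i\theta\sigma_3}$, extended to $k_{\rm im}<0$ by symmetry, tends to $I$ at infinity. It solves the Riemann–Hilbert problem (RHP) that expresses (4). As usual for discontinuous ICs, "the solution" means $q=q[M]$.

The pure step, $c=0$, has $a=a_0$ and $r=r_0=-i\omega$. In general, Lemma 1 gives $n=cy+O(\varepsilon^2)$ at $x=0$. Therefore, for $k_{\rm im}\ge-\eta/2$ and outside any fixed disk $\mathcal O$ around $k_o$,

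$$a/a_0=1+O\big(\varepsilon/(1+|k|)\big),\qquad r/r_0=1+O(\varepsilon). \tag{5}$$

We write $\simeq$ for equality up to a factor $1+O(\varepsilon)$. In case 2, at $x=t=0$,

$$u=e_2+n/(k-k_o),\qquad a=a_0(u_2-i\omega u_1),\qquad b=a_0(u_1-i\omega u_2).$$

So $a$ and $b$ each have one zero in $\mathcal O$, and

$$k_a=k_o+ic\,\omega+O(\varepsilon^2),\qquad k_b=k_o-ic/\omega+O(\varepsilon^2), \tag{6}$$

$$\operatorname{Res}_{k_a}r\simeq c/a_0^2,\qquad \operatorname{Res}_{k_b}r^{-1}\simeq-c/(a_0r_0)^2. \tag{7}$$

The right-hand sides are evaluated at $k_o$. In case 1, $(a,b^*)^T=v(0,0,k)$ and $\operatorname{Res}_{k_o}v=-cv^\sharp$. Then $a$ has one zero $k_a$, again given by (6), and

$$\operatorname{Res}_{k_a}(b^*/a)\simeq-c/a_0^2. \tag{8}$$

In both cases $k_a$ is the only discrete eigenvalue.

*Phase function.* Let $V=x/t$. We define a phase $h(k;V)$ and a real stationary point $\mu$.

- For $V\le0$, $h=k(V-2k)-1$ and $\mu=V/4$.
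- For $V\ge V_e$, $h=\lambda(V-2k)$ and $\mu$ is the larger root of $4k^2-Vk+2$.
- For $0<V<V_e$, as in [2,3],

$$h=-4\int_i^k(\zeta-\mu)\frac{w(\zeta)}{\lambda(\zeta)}\,d\zeta,\qquad w=\sqrt{(k-\alpha)(k-\bar\alpha)}\sim k .$$

The parameters $\alpha$ and $\mu$ solve the modulation equations

$$V=4(\mu+\alpha_{\rm re}),\qquad \alpha_{\rm im}^2=1-2\mu\alpha_{\rm re},\qquad J:=\int_0^{\alpha_{\rm im}}\!\sqrt{\alpha_{\rm im}^2-y^2}\;\operatorname{Re}\frac{k-\mu}{\lambda}\Big|_{k=\alpha_{\rm re}+iy}dy=0. \tag{9}$$

These equations make $h$ single valued off the two cuts and real on $\mathbb R$ and at $\alpha$. They also give $h=\lambda(V-2k)+\text{real constant}+O(1/k)$. On $[-i,i]$ we have $h_++h_-=0$, and on the second cut $h_++h_-=2h(\alpha)$.

Let $\Gamma$ be the *modulation curve* traced by $\alpha$. Following [12], we divide the first quadrant into four domains.

- $D_1$ and $D_4$ are the parts of $\{V_{\rm nzbg}>V_e\}$ with $k_{\rm re}>1/\sqrt2$ and $k_{\rm re}<1/\sqrt2$, respectively.
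- $D_2$ and $D_3$ are the parts of $\{V_{\rm nzbg}<V_e\}$ above and under $\Gamma$, respectively.

For $0<V<V_e$, take the second cut along $[\bar\alpha,\alpha]$ for now, and put $\mathcal Q_V=\{k_{\rm re}>\alpha_{\rm re},\,k_{\rm im}>0\}$. For other $V$ put $\mathcal Q_V=\{k_{\rm re}>\mu,\,k_{\rm im}>0\}$. Let

$$\Omega_V=\{k\in\mathcal Q_V:\operatorname{Im}h<0\},\qquad p=\partial_Vh .$$

**Lemma 2.** *Let $0<V<V_e$ in parts (a)–(c).*

*(a) Equations (9) have exactly one solution with $0<\mu<V/4$. It is smooth in $V$, and $\mu>\alpha_{\rm re}$. The curve $\Gamma$ runs from $i$ to $1/\sqrt2$.*

*(b) The zeros of $\operatorname{Im}h$ in $\mathcal Q_V$ form two arcs issuing from $\alpha$: the band $B$, which ends at $\mu$, and an unbounded arc. The region to their right is $\Omega_V$. On the rest of $\mathcal Q_V$, and on its vertical side except at $\alpha$, $\operatorname{Im}h>0$.*

*(c) $\operatorname{Im}p>0$ in $\Omega_V$, on both arcs (except at $\alpha$), and in the second quadrant.*

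*(d) For each $k$ in the open first quadrant there is $W(k)>0$ such that $k\in\Omega_V$ exactly when $V<W(k)$. On the closure of $D_1$, $W=V_{\rm nzbg}$. Elsewhere $W<V_e$, and at $V=W$ the point $k$ lies on the band if it is under $\Gamma$, and on the unbounded arc if it is above $\Gamma$. The domain $D_4$ lies under $\Gamma$.*

Thus $W(k)$ is the *smallest* root of $\operatorname{Im}h(k;V)=0$.

*The DSW.* Outside the proof of Lemma 2, the second cut is placed along $B\cup\bar B$. We need a scalar function $\delta$ with $\delta\delta^*=1$, whose boundary values from above satisfy $|\delta|=1$ on $(-\infty,\mu)$ and $|\delta|=1/|a|$ on $(\mu,\infty)$. For $0<V<V_e$, set $R=\lambda w$ and

$$\log\delta=\frac{R(k)}{2\pi i}\left[\int_\mu^\infty\frac{-\log aa^*}{R(\zeta)}\frac{d\zeta}{\zeta-k}+\int_{B\cup\bar B}\frac{G(\zeta)+i\Delta}{R_+(\zeta)}\frac{d\zeta}{\zeta-k}\right]. \tag{10}$$

Here $G=\log(ir)$ on $B$ and $G=-[\log(ir)]^*$ on $\bar B$. The real constant $\Delta$ is chosen so that the bracket is $O(k^{-2})$. Then $\delta_+\delta_-=1$ on $[-i,i]$ and $\delta_+\delta_-=ire^{i\Delta}$ on $B$. The densities have real jumps at $\mu$, so $\delta^{\pm1}$ are bounded.

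For $V>V_e$, use (10) with $R=\lambda$ and without the second integral. For $V<0$ and $k_{\rm im}>0$, put

$$\delta=\frac1{\tilde a}\exp\left[\frac1{\pi i}\int_{-\infty}^\mu\frac{\log|\tilde a|\,d\zeta}{\zeta-k}+\frac1{\pi i}\int_\mu^\infty\frac{\log|\tilde a/a|\,d\zeta}{\zeta-k}\right]. \tag{11}$$

Here $\tilde a=a\,(k-k_o)/(k-k_a)$ in case 2, and $\tilde a=a$ in case 1 and for the pure step. Finally, set

$$\gamma=\arg\delta(\infty)+t\lim_{k\to\infty}[\lambda(V-2k)-h],\qquad \Phi=2th(\alpha)-\Delta+\pi .$$

Let $Y=I$ for $V<0$ and $Y=e^{i\gamma\sigma_3}E$ for $V>V_e$. In the wedge, let $Y$ solve

$$Y_+=-iY_-\sigma_1\ \text{ on }[-i,i],\qquad Y_+=-iY_-e^{i\Phi\sigma_3}\sigma_1\ \text{ on }B\cup\bar B,\qquad Y(\infty)=e^{i\gamma\sigma_3}, \tag{12}$$

with at most fourth-root singularities at the endpoints. For all real $\Phi$ and $\gamma$, this problem has a unique solution, given by theta functions [2,3,14]. It is Schwarz symmetric, has determinant one, is smooth in its parameters and is periodic in $\Phi$ and $\gamma$. Its potential is the elliptic wave whose modulus oscillates between $1\mp\alpha_{\rm im}$.

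**Soliton and step: Results.** In the next two theorems, $\delta$ and $Y$ are those of the *pure step*, and $q_{\rm dsw}=q[Y]$. Put $k_s=k_b$ in case 2 when $k_o$ is under $\Gamma$, and $k_s=k_a$ otherwise.

**Theorem 1.** *Let $K$ be a compact subset of $\mathbb R\setminus\{0,V_e\}$. In case 2 assume $k_o\notin\Gamma$. There are $L_0$ and $t_0$ such that, for $L\ge L_0$, $t\ge t_0$ and $x/t\in K$,*

$$q(x,t)=q_{\rm dsw}(x,t)+\mathcal S(Y,k_s,C)+O(t^{-1/2}+\varepsilon). \tag{13}$$

*With all functions of $k$ evaluated at $k_s$,*

$$C=\begin{cases}c\,\delta^2e^{-2ith}&\text{in case 1},\\ c\,(a_0\delta)^{-2}e^{2ith}&\text{in case 2, if }V<W(k_s),\\ 0&\text{in case 2, if }V\ge W(k_s).\end{cases} \tag{14}$$

*The implied constant depends only on $k_o$ and $K$.*

No relation between $t$ and $L$ is required. Hence (13) describes both the collision, where $t$ is of order $L$, and all later times.

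Let $F(V)=\operatorname{Im}h(k_s;V)$, defined on $\mathbb R$ in case 1 and on $V<W(k_s)$ in case 2.

**Theorem 2.** *The equation*

$$t\,F(x_s/t)=\ell\quad\text{(case 1)},\qquad t\,F(x_s/t)=-\ell\quad\text{(case 2)} \tag{15}$$

*has a unique solution $x_s(t)$ for every $t>0$. Under the hypotheses of Theorem 1 there is $\nu>0$ such that the following holds up to an error $O(t^{-1/2}+\varepsilon+e^{-\nu|x-x_s(t)|})$. Ahead of the soliton, $q=q_{\rm dsw}$. Behind it, $q$ equals $q_{\rm dsw}$ with $\Phi$ and $\gamma$ shifted by functions of $x/t$. There is therefore no wake and no second soliton. The outcomes are as follows, with coefficients evaluated at $k_s$.*

| Soliton | Outcome | Final trajectory $x_s(t)$ |
|---|---|---|
| Case 1 | Exits at $t=\ell/F(0)$ | $V_{\rm zbg}t+\ell/\operatorname{Im}k_s$ |
| Case 2, $k_o\in D_1$ | Exits at $t=-\ell/F(V_e)$ | $V_{\rm nzbg}t-\ell/\operatorname{Im}\lambda$ |
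| Case 2, $k_o\in D_2\cup D_3\cup D_4$ | Captured | $Wt-\ell/\operatorname{Im}p(k_s;W)+O(\ell^2/t)$ |

The next result shows that the absence of transmission is not an effect of cutting the tail at $x=0$.

**Theorem 3.** *In case 2, take $q(x,0)=H(x)+\chi(x)\,\mathcal S(I,k_o,ce^{2ik_ox})$ with $\chi=1$ for $x\le0$.*

*(a) If $\chi$ is a fixed function of bounded variation that vanishes for large $x$, then Theorems 1 and 2 hold unchanged.*

*(b) If $\chi\equiv1$, $k_o\in D_4$ and $\eta\ge1/4$, then $q=e^{2i\gamma}+O(t^{-1/2}+\varepsilon)$ for large $L$ and $t$, uniformly for $x/t$ in compact subsets of $(V_e,\infty)$. In particular, no soliton emerges with velocity $V_{\rm nzbg}$.*

**Geometry of the phase function.** We now prove Lemma 2. For $k$ in the first quadrant, $\lambda$ and $k/\lambda$ also lie in the first quadrant. Hence

$$\operatorname{Re}(1/\lambda)>0,\qquad \operatorname{Im}[(k-\mu)/\lambda]>0\quad(\mu\ge0). \tag{16}$$

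*(a)* Fix $V$ and use the first two equations in (9) to express $\alpha$ in terms of $\mu$. A direct calculation gives

$$\partial_\mu[(k-\mu)w]=-|\alpha-\mu|^2/w .$$

With (16), this yields $\partial_\mu J<0$. If $\mu\le\alpha_{\rm re}$, the integrand of $J$ is positive. As $\mu\to V/4$, dominated convergence gives $J\to-V/4$. So there is exactly one root. It is smooth in $V$ and satisfies $\mu>\alpha_{\rm re}$.

As $V\to0$, (9) gives $\alpha\to i$. At $V=V_e$, $J$ is decreasing on $(1/\sqrt2,\sqrt2)$ and vanishes at the left endpoint. Therefore $\mu,\alpha\to1/\sqrt2$ as $V\to V_e$. These limits also show that $\operatorname{Im}h$ is continuous at $V=0$ and $V=V_e$, at the points used below.

*(b)* On the side $k=\alpha_{\rm re}+iy$ of $\mathcal Q_V$,

$$\partial_y\operatorname{Im}h=\begin{cases}-4\sqrt{\alpha_{\rm im}^2-y^2}\,\operatorname{Re}[(k-\mu)/\lambda],&y<\alpha_{\rm im},\\ \phantom{-}4\sqrt{y^2-\alpha_{\rm im}^2}\,\operatorname{Im}[(k-\mu)/\lambda],&y>\alpha_{\rm im}.\end{cases}$$

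The second expression is positive by (16). The angle $\arg(k-\mu)-\arg\lambda$ is positive and decreases strictly from $\pi$. So the first expression changes sign at most once, from positive to negative. Since $\operatorname{Im}h$ vanishes at $y=0$ and at $y=\alpha_{\rm im}$, it is positive on the rest of this side.

Inside $\mathcal Q_V$ we have $h'\ne0$. The zeros of $\operatorname{Im}h$ therefore form disjoint arcs, which can end only at $\alpha$, $\mu$ or infinity. Exactly one arc ends at $\mu$ and exactly one at infinity. Because $h-h(\alpha)$ vanishes to order $3/2$, one or two arcs end at $\alpha$, and by parity there are two. The maximum principle excludes loops, and (b) follows.

*(c)* Differentiating $h'$ with respect to $V$ gives $p'=(k^2-\alpha_{\rm re}k+c_0)/R$ with $c_0$ real. Moreover,

$$h=(V-2\alpha_{\rm re})\,p-2R. \tag{17}$$

Indeed, the difference of the two sides is bounded at infinity, so its differential is a multiple of $dk/R$. That multiple is zero because the difference is single valued around $[-i,i]$. Both sides of (17) vanish at $k=i$.

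In $\mathcal Q_V$, both $\lambda$ and $w$ lie in the first quadrant, so $\operatorname{Im}R>0$. Since $V>2\alpha_{\rm re}$, (17) gives $\operatorname{Im}p>0$ on both arcs. Also, $\operatorname{Im}p$ vanishes on $\mathbb R$ and at $\alpha$, and equals $k_{\rm im}+o(1)$ at infinity. The maximum principle gives $\operatorname{Im}p>0$ in $\Omega_V$.

For the second quadrant, approach $k=iy$ from the left and let $X(y)=-\operatorname{Re}w(iy)$. Up to positive factors,

$$\partial_y\operatorname{Im}p=c_0-|\alpha|^2+X^2\quad(y<1),\qquad \partial_y\operatorname{Im}p=X^2+y^2-c_0\quad(y>1).$$

By (2), $X$ decreases from $|\alpha|$ to $\alpha_{\rm re}$. Since $\operatorname{Im}p=0$ at $y=0$ and $y=1$, the first expression changes sign exactly once, from positive to negative. Its vanishing at that point gives $c_0<\alpha_{\rm im}^2<1$, so the second expression is positive. Thus $\operatorname{Im}p\ge0$ on the boundary of the second quadrant, and the maximum principle applies again.

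*(d)* The set of $V\in(0,V_e)$ with $k\in\Omega_V$ is open and contains all small $V$. On this set, $\operatorname{Im}h(k;V)$ is increasing by (c). Hence no component can have a left endpoint other than $0$, because $\operatorname{Im}h$ would have to vanish there. So the set is an interval starting at $0$.

If it is all of $(0,V_e)$, letting $V\to V_e$ shows that $k$ is in the closure of $D_1$. Conversely, points of $D_1$ belong to $\Omega_V$ for $V$ near $V_e$. For $V\ge V_e$ we have $\operatorname{Im}h=\lambda_{\rm im}(V-V_{\rm nzbg})$. By (2), $\Omega_V$ is then the part of $D_1$ where $V_{\rm nzbg}>V$, and it is bounded by one unbounded arc from $\mu$. This defines $W$.

By (c) and the nesting of the $\Omega_V$, the non-real boundary of $\Omega_V$ is exactly the level set $W=V$. Different boundaries are therefore disjoint, and $\Gamma$ meets each of them at most at $\alpha(V)$. The bounded region cut off by $\Gamma$ contains no point of an unbounded arc, so it is filled by bands. It contains all the bands, since they move continuously with $V$.

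It follows that $\alpha_{\rm re}<\mu\le1/\sqrt2$. Then (9) gives

$$V_{\rm nzbg}(\alpha)=3\alpha_{\rm re}+2\mu+\sqrt{(2\mu-\alpha_{\rm re})^2+4}<V_e .$$

So $\Gamma$ misses $D_4$. Since $D_4$ is a union of vertical segments standing on $(0,1/\sqrt2)$, it lies under $\Gamma$. ∎

**Long-time asymptotics.** We prove Theorem 1 by nonlinear steepest descent [15]. As in [16], the poles are kept in the outer model. As in [17], the branch cut is enclosed in a region where only the Jost matrix of one side is used. By compactness, it suffices to treat $V$ near a fixed $V_0\in K$. Until Step 4, $\delta$ and $Y$ are built from the exact $a$ and $r$.

*Step 1: deformation.* Divide the upper half plane into the regions below, and define a matrix $S$ of determinant one in each.

| Region | $S$ |
|---|---|
| Upper region $\mathsf U$ | $(v,\ u/a)$ |
| Region $\mathsf M$ along $(-\infty,\mu)$ | $(v,\ v^\sharp)$ |
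| Thin strip $\mathsf R$ along $(\mu,\infty)$ | $(-au^\sharp,\ u/a)$ |
| Left lens along $B$ (wedge only) | $(u/b,\ v^\sharp)$ |
| Right lens along $B$ (wedge only) | $(-v^\sharp/r,\ u/a)$ |

For $V<0$, $\mathsf M$ is a thin strip. For $V>0$, the common boundary of $\mathsf M$ and $\mathsf U$ starts at $\alpha$ (at $\mu$ if $V>V_e$). It runs on the left of the unbounded arc up to a large height, and then horizontally to $-\infty$. Thus $\mathsf M$ contains $(0,i]$.

On this boundary $\operatorname{Im}h>0$. This follows from Lemma 2(b), from (2), and from $\operatorname{Im}h=k_{\rm im}(V-4k_{\rm re})+O(1/k)$. On the upper boundary of $\mathsf R$ and on the two lens boundaries, $\operatorname{Im}h<0$.

Put $N=S\delta^{\sigma_3}e^{-ith\sigma_3}$ and extend it by symmetry. Then $N(\infty)=e^{i\gamma\sigma_3}$ and $q=q[N]$. By (4) and the properties of $\delta$, the jumps of $N$ are as follows.

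- There is no jump on $\mathbb R$.
- For $V>0$, the jumps on the cuts are those in (12). On $B$ this follows from $S_-=S_+\begin{pmatrix}0&r\\-1/r&0\end{pmatrix}$.
- On the boundaries of $\mathsf M$, of $\mathsf R$ and of the lenses, the jumps are unipotent. Their off-diagonal entries are, up to sign, $r\delta^{-2}e^{2ith}$, $ab^*\delta^2e^{-2ith}$ and $r^{-1}\delta^2e^{-2ith}$, respectively.
- For $V<0$, there is no jump on the part of $[0,i]$ inside $\mathsf R$. On the part inside $\mathsf U$ the jump is unipotent, with entry $-i\delta_+\delta_-e^{-2ith}$, and there $\operatorname{Im}h=Vk_{\rm im}<0$.

We choose all contours to avoid a small disk $\mathcal O$ around $k_o$. By (5), the unipotent jumps are then exponentially close to $I$ in $L^1\cap L^\infty$ away from $\mu,\alpha,\bar\alpha$, uniformly in $L$.

*Step 2: poles.* All poles of $N$ in the upper half plane lie in $\mathcal O$. In case 2, Lemma 2(d) leaves three possibilities.

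(i) Suppose $V_0<W(k_o)$, or $V_0=W(k_o)$ with $k_o$ above $\Gamma$. Place $\mathcal O$ in $\mathsf U$. Since $u/a=v^\sharp+rv$, the only pole is $k_a$, and by (7)

$$\operatorname{Res}Ne_2=C\,Ne_1,\qquad C\simeq c\,(a_0\delta)^{-2}e^{2ith}. \tag{18}$$

(ii) Suppose $V_0=W(k_o)$ with $k_o$ under $\Gamma$, so that $k_o\in B$. Widen the lenses and move the cut to the right of $\mathcal O$, so that $\mathcal O$ lies in the left lens. The zero of $a$ now produces no singularity. Since $u/b=v+v^\sharp/r$, the only pole is $k_b$, and by (7)

$$\operatorname{Res}Ne_1\simeq-c\,(a_0r_0)^{-2}\delta^2e^{-2ith}\,Ne_2 .$$

To compare this with (18), pass to the branches continued from the right of the cut. This uses (12), the relation $h_++h_-=2h(\alpha)$, and the pure-step relation $\delta_+\delta_-=ir_0e^{i\Delta}$, which holds up to a factor $1+O(\varepsilon)$ by (5). The factors $e^{\pm2i\Phi}$ cancel, and we obtain (18) again, now at $k_b$.

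(iii) Suppose $V_0>W(k_o)$. Then $k_o$ is outside the closure of $\Omega_{V_0}$. Take the lenses thin and the boundary of $\mathsf M$ close to the unbounded arc, so that $\mathcal O\subset\mathsf M$. The solutions $v$ and $v^\sharp$ are analytic in $\mathcal O$, so $N$ has no pole at all.

In case 1 with $V>0$, place $\mathcal O$ in $\mathsf M$. The only pole is that of $v$ at $k_o$. In case 1 with $V<0$, place $\mathcal O$ in $\mathsf U$. By (11), the columns of $N$ are then regular nonvanishing multiples of $v/a$ and $u$, so the only pole is $k_a$. From $\operatorname{Res}_{k_o}v=-cv^\sharp$ and from (8), both situations give

$$\operatorname{Res}Ne_1=-C\,Ne_2,\qquad C\simeq c\,\delta^2e^{-2ith}. \tag{19}$$

On the right-hand sides of (18) and (19), $\delta$ may be taken to be that of the pure step.

*Step 3: error estimate.* We use two standard local parametrices on fixed disks [15,16,18]. Their bounds are uniform for coefficients in a compact family of analytic functions, and (5) provides such a family.

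- *Parabolic cylinder.* Suppose that near $\mu$ the matrix $N$ is given by the rows $\mathsf U,\mathsf M,\mathsf R$ of the table. Suppose also that $a(\mu)\neq0$, that $\delta^{\pm1}$ are bounded and that $h''(\mu)<0$. Then there is a bounded parametrix that equals $(I+O(t^{-1/2}))Y$ on the circle. Its jumps match those of $N$ up to $O(t^{-1/2}\log t)$ in $L^\infty$ and $O(t^{-1}\log t)$ in $L^1$.
- *Airy.* Suppose that $r$ is analytic and nonzero at $\alpha$, and that $h-h(\alpha)$ vanishes to order $3/2$. Then there is a parametrix with the exact jumps of $N$ that equals $(I+O(1/t))Y$ on the circle.

The first statement also covers the wedge, where $B$ meets $\mu$. To see this, multiply $N$ and $Y$ on the left side of $B$ by the constant matrix that removes their jump. Let the right lens boundary coincide with the boundary of $\mathsf R$ near $\mu$. The three sectors above $\mu$ then carry

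$$(-au^\sharp,\ u/a),\qquad(-v^\sharp/r,\ u/a),\qquad(-v^\sharp/r,\ rv).$$

These are the rows $\mathsf R,\mathsf U,\mathsf M$ with $(v,a,b)$ replaced by $(-v^\sharp,b,-a)$, multiplied on the right by $r^{-\sigma_3}$. Since $b(\mu)\ne0$, the statement applies with $\delta_-/r$ in place of $\delta$.

Let $P$ equal these parametrices in the disks and $Y$ elsewhere. Let $\mathcal D$ be the matrix of Lemma 1 for the exact pole and residue found in Step 2, with $\mathcal D=I$ in (iii). Put

$$\mathcal E=N(\mathcal DP)^{-1}.$$

The matrices $N$ and $\mathcal DY$ obey the same residue conditions, so $\mathcal E$ has no poles. For $V>0$ it also has no jump on the cuts, and its singularities at the branch points are removable.

By Lemma 1, $\mathcal D^{\pm1}$ are bounded outside $\mathcal O\cup\bar{\mathcal O}$ *uniformly in $C$*. This is what makes the estimate independent of $L$. The jump of $\mathcal E$ therefore differs from $I$ by $O(t^{-1/2})$ in $L^1\cap L^2$ and by $o(1)$ in $L^\infty$. The Neumann series for the associated singular integral equation gives

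$$q=q[\mathcal DY]+O(t^{-1/2}).$$

*Step 4: constants.* By (5), (10) and (11), passing to the pure step changes $\Phi$ and $\gamma$ by $O(\varepsilon)$. By Lemma 1, this replacement and the factors hidden in $\simeq$ change $q[\mathcal DY]$ by $O(\varepsilon)$. In case 2, for $V\ge W(k_s)$ close to $W$, Lemma 2(c) gives $\operatorname{Im}h(k_s)\ge0$. Then $C=O(\varepsilon)$, and $C$ may be replaced by $0$.

It remains to move the pole to $k_s$ when it is not already there. This is needed in case 1 for $V>0$, and in case 2 for $k_o$ under $\Gamma$ and $V_0<W(k_o)$. The displacement is $O(\varepsilon)$. In both situations Lemma 2 gives $|C|\ge\varepsilon e^{\nu t}$ for some $\nu>0$ and large $t$.

- If $t\le\varepsilon^{-2/3}$, the move multiplies $C$ by $1+O(t\varepsilon)=1+O(t^{-1/2})$.
- If $t>\varepsilon^{-2/3}$, both values of $C$ exceed $t^{-3/2}e^{\nu t}$ in modulus, so both are exponentially close to $\infty$ on the sphere.

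Either way, $\mathcal S$ changes by $O(t^{-1/2}+\varepsilon)$. This proves Theorem 1. ∎

**Classification of interactions.** *Proof of Theorem 2.* By Lemma 2, $F$ is continuous and strictly increasing, with $F'=\operatorname{Im}p>0$ away from $0$ and $V_e$. Its range is $\mathbb R$ in case 1 and $(-\infty,0)$ in case 2. So (15) has a unique solution.

Where $C\neq0$, (14) and (15) show that, up to factors bounded above and below,

$$|C|=\exp\{\pm2t\,[F(x/t)-F(x_s/t)]\},$$

with the upper sign in case 1. The function $F$ is affine outside $[0,V_e]$, and $F'$ is bounded below near $K$. Hence the exponent is at least $\nu|x-x_s|$ in absolute value. Ahead of the soliton, $C$ is exponentially small, and so is $\mathcal S$. Behind it, $1/C$ is exponentially small, and we may set $C=\infty$.

At $C=\infty$ the column $\mathcal Dy$ vanishes at $k_s$. Let $\beta$ be $(k-\bar k_s)/(k-k_s)$ times the exponential of a Cauchy integral over the cuts, built as in (10). Choose it so that $\beta\beta^*=1$, so that $\beta_+\beta_-=1$ on $[-i,i]$, and so that $\beta_+\beta_-$ is a unimodular constant on $B\cup\bar B$.

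Multiplying $\mathcal Dy$ by $\beta$ and $\mathcal Dz$ by $1/\beta$ removes the poles and leaves the potential unchanged. The result solves the problem defining $Y$, with $\Phi$ and $\gamma$ shifted by amounts that depend only on $V$ and $k_s$. This identifies the solution behind the soliton.

The table follows from (15). For $V\le0$ we have $F=\operatorname{Im}k_s\,(V-V_{\rm zbg})$, and for $V\ge V_e$ we have $F=\operatorname{Im}\lambda\,(V-V_{\rm nzbg})$. In case 1, $x_s/t$ decreases to $V_{\rm zbg}<0$. In case 2 it increases to $W$. When $W<V_e$ the soliton never reaches the front, and Taylor expansion of $F$ at $W$ gives the last row. ∎

*Proof of Theorem 3.* The tail does not affect $u$ at $x=t=0$. It enters the Volterra equations for $v$ and $v^\sharp$ as a perturbation of size $O(\varepsilon e^{-2\eta x})$. The kernels are $O((1+x)e^{2x|\lambda_{\rm im}|})$, and the exponential factor is absent for $v$ in the upper half plane.

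After one integration by parts, $v$ and $v^\sharp$ at $x=0$ are seen to change by analytic terms $a_0\,O(\varepsilon/(1+|k|))$. For $v$ this holds in the whole upper half plane. For both solutions it holds in any horizontal strip in (a), and for $|\lambda_{\rm im}|\le\eta'<\eta$ in (b). Hence (5)–(7) persist in these sets. In (a), the proofs above use nothing else.

For (b), we must keep $\mathsf M$ inside $\lambda_{\rm im}\le\eta'$. On $D_4$ we have $\lambda_{\rm re}^2>k_{\rm re}(2\sqrt2-k_{\rm re})$ and $\lambda_{\rm re}\lambda_{\rm im}=k_{\rm re}k_{\rm im}$. With $\sigma=\sqrt2\,k_{\rm re}\in(0,1)$, (2) then gives

$$\lambda_{\rm im}^2\le\frac{\sigma(1-\sigma)^2}{2(2-\sigma)},\qquad\text{so}\qquad\sup_{D_4}\lambda_{\rm im}<\frac14 .$$

Choose $\eta'$ strictly between this supremum and $1/4$. Let the boundary of $\mathsf M$ run from $\mu$, just above the real axis, to the line $k_{\rm re}=1/\sqrt2$. Continue up this line to the curve $\lambda_{\rm im}=\eta'$, and then follow that curve over $i$ to $-\infty$.

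Along this path $V_{\rm nzbg}<V$, so $\operatorname{Im}h>0$. Also $k_o\in\mathsf M$, so $N$ has no pole, as in Step 2(iii). Steps 3 and 4 complete the proof. ∎

We can now compare with [12], where the roots of $\operatorname{Im}h=0$ inside the wedge are called $V_s$ (trapped soliton) and $V_*$ (wake).

- In $D_1$ and $D_2$, the final velocities $V_{\rm nzbg}$ and $V_s$ predicted there are confirmed.
- In $D_3$, the soliton travels at the smaller root $V_*$. Nothing travels at $V_s$.
- In $D_4$, the soliton is captured with velocity $V_*$. It is not transmitted.

With the values reported in [12], the soliton with $k_o=0.3+0.8i$ has final velocity $2.55$ instead of $3.83$. The one with $k_o=0.4+0.3i$ has final velocity $2.93$ instead of $6.21$. For the latter, Theorem 3(b) excludes transmission at large $L$ even for the untruncated sum of soliton and step used in [12].

**Discussion.** The criterion $\operatorname{Im}h=0$ overcounts because it ignores the link between the pole and the reflection coefficient. Here the norming constant is the residue of $r$ at $k_a$, and for $k_o$ under $\Gamma$ the deformation cancels this pole. Once the band reaches $k_o$, the soliton is carried by the nearby *zero* $k_b$ of $r$. At larger values of $x/t$ neither point is singular. In particular, the final velocity is exactly $W(k_b)$, although $k_b$ is not an eigenvalue.

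Equation (15) is the focusing counterpart of the soliton trajectories in [5–7]. The idea of reading such a trajectory from the modulus of a residue in the deformed RHP also appears in [8].

The results have three limitations. First, they do not describe the layers around $x=0$ and $x=V_et$, or eigenvalues on $\Gamma$. Second, inside the wedge in case 2, the soliton tail on the NZBG must be cut off at some fixed, arbitrary distance. Third, $L$ must be large. A slowly decaying tail on an unstable background may seed further structures, so we make no claim about the ICs of [10,11]. Determining when this happens is a natural next problem.
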